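# CLOSED IDEALS IN SOBOLEV, BESOV AND HÖLDER–ZYGMUND ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** In order to extend Whitney's spectral theorem to functions whose derivatives exist only outside exceptional sets, we study closed sets that are stable under convex combinations with smooth coefficients. In $W^{k,p}$, $1\le p<\infty$, and in Besov and Triebel–Lizorkin spaces, every such set is defined by pointwise conditions on jets, each order of jet having its own class of exceptional sets. This determines all closed ideals of the Sobolev algebras. We also show that every closed ideal of a Hölder or Zygmund algebra, in any number of variables, is an intersection of closed primary ideals.

## Introduction

This paper determines the closed ideals of the Sobolev algebras $W^{k,p}(\mathbf R^n)$ and, more generally, the closed subspaces of the classical smoothness spaces that are invariant under multiplication by test functions. We call such subspaces *closed submodules*.

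Let $X$ be one of the spaces of $\mathbf R^m$-valued functions listed in Section 1. We work with non-empty sets $K\subseteq X$ having two properties:

(i) (closure) $K$ is closed in $X$;

(ii) ($C^\infty$-convexity) $K$ is convex, and it contains $v_0+\sum_i\psi_i(v_i-v_0)$ for all finite families $v_0,v_i\in K$ and $\psi_i\in C_c^\infty(\mathbf R^n)$ with $\psi_i\ge0$, $\sum_i\psi_i\le1$.

Every closed submodule has these properties.

The problem comes from Whitney's spectral theorem [23]: a function lies in a closed ideal of $C^k$ if its $k$-jet at each point is the jet of some element of the ideal. Thus every closed ideal of $C^k$ is an intersection of closed primary ideals, a property known as *spectral synthesis of ideals*. Hanin [9], [10] proved that a Sobolev algebra has this property exactly when $n=1$ or $p>n$. To our knowledge, no description of the closed ideals was available in the remaining cases.

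Our main result (Theorem 6.2) gives this description. Let $M$ be the closed submodule of $W^{k,p}$, $1<p<\infty$, generated by functions $g_i$, and let $V_l(x)$ be the module generated by their $l$-jets at $x$. Then
$$u\in M\iff J^lu(x)\in V_l(x)\ \text{ for }C_{k-l,p}\text{-quasi every }x,\quad l=0,\dots,k-1.\tag{0.1}$$
For $p=1$ the same holds with $l=0,\dots,k$ and with the measures $\mathcal H^{n-k+l}$ in place of the capacities. We also treat Besov and Triebel–Lizorkin spaces, including exponents below $1$, and all sets satisfying (i) and (ii).

Several special cases are known. For the functions that vanish with their derivatives on a closed set, the result is the synthesis theorem of Hedberg and Wolff [12], [14]. Netrusov extended that theorem to Besov and Triebel–Lizorkin spaces [17], [13], and to $W^{k,1}$ [18]. For $k=1$ and $p>1$, the sets satisfying (i) and (ii) were characterized by Dal Maso, Defranceschi and Vitali [5]. For $H^{1/2}$ on the circle see [19]. The presence of cut-off functions is essential: in the analytic Dirichlet space even the capacity criterion for cyclic vectors fails [4].

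Spectral synthesis of ideals is known for Lipschitz algebras [22]. In [10] it is proved for $C^{k,\omega}$ in one variable, and for the Zygmund algebras not embedded in $C^1$ in one and two variables. In Theorem 7.1 we obtain it in every dimension, for $C^{k,\omega}$ with an arbitrary concave modulus and for the Zygmund algebras satisfying the growth condition (7.1).

The method is taken from the work of Dal Maso, Defranceschi and Vitali on $C^1$-convex functionals [6], which builds on [3] and [5]. There, convex combinations with variable coefficients replace truncation. A dense sequence defines a least pointwise constraint, this constraint is exhausted by moving polytopes, and its relative boundary is reached along segments. We apply this scheme to jets.

The Lipschitz projections used in [6] do not act on spaces of higher order. In their place we choose the coefficients cube by cube, through all dyadic scales (Theorem 3.3). The idea of building cut-off functions from atomic coefficients is due to Netrusov; see [2], Chapter 10.

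Theorems 4.1 and 5.1 deal with moving polytopes. Section 6 passes to general sets and to ideals, and Section 7 treats the Hölder and Zygmund algebras. Apart from the latter, spaces with $p=\infty$ or $q=\infty$ are not considered.

## 1. Notation and preliminaries

Functions take values in $\mathbf R^m$, unless they serve as coefficients. We write $B_r(x)$ for an open ball, $\mathcal M$ for the Hardy–Littlewood maximal operator, and $\mathcal H^d_\infty$ for the Hausdorff content. The symbols $\operatorname{co}$ and $\operatorname{ri}$ denote the convex hull and the relative interior.

*Dyadic decompositions.* For $j\ge0$ let $\mathcal D_j$ be the family of half-open dyadic cubes of side $2^{-j}$, and let $\mathcal D=\bigcup_j\mathcal D_j$. The cube of $\mathcal D_j$ containing $x$ is $Q_j(x)$, and $3Q$ is the closed cube concentric with $Q$ with triple side. We fix functions $\varphi_Q\in C_c^\infty$, all translates and dilates of a single one, with $0\le\varphi_Q\le1$, $\varphi_Q=1$ on $Q$, and $\operatorname{supp}\varphi_Q\subseteq3Q$.

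Fix an integer $N$ larger than the order of smoothness of the space under consideration. For $g\in C^N$ and $Q\in\mathcal D_j$ put
$$|g|_Q=\max_{|\alpha|\le N}\,2^{-j|\alpha|}\sup_{3Q}|D^\alpha g|.$$
Note that $|g|_{Q'}\le|g|_Q$ if $Q'\subseteq Q$.

A *gauge* is a family $c=(c_Q)_{Q\in\mathcal D}$ of non-negative numbers. We set $c_j(x)=c_{Q_j(x)}$. We denote by $c^*_Q$ the largest $c_{Q'}$ such that $Q'$ has the same side as $Q$ and $3Q'\cap3Q\ne\emptyset$.

A *decomposition* of $u$ is a sequence $(b_j)_{j\ge0}$ in $C^N(\mathbf R^n,\mathbf R^m)$ with $u=\sum_jb_j$ in $L^1_{\rm loc}$. Its gauge is $\beta_Q=|b_j|_Q$, $Q\in\mathcal D_j$.

*The spaces.* In Sections 2–6, $X$ is either $W^{k,1}(\mathbf R^n,\mathbf R^m)$, $k\ge1$, or one of the spaces $B^s_{p,q}$, $F^s_{p,q}$ on $\mathbf R^n$ with
$$0<p,q<\infty,\qquad s>\max\{0,\ n/p_*-n\}.$$
Here $p_*=p$ for $B^s_{p,q}$ and $p_*=\min\{p,q\}$ for $F^s_{p,q}$. This includes $W^{k,p}=F^k_{p,2}$ for $1<p<\infty$. We put $L=k$ for $W^{k,1}$, and $L=\lfloor s\rfloor$ otherwise.

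Each $X$ is separable, contains $C_c^\infty$ as a dense subspace, and admits test functions as bounded multipliers. Moreover $\chi_Ru\to u$ in $X$ as $R\to\infty$, where $\chi_R=\chi(\cdot/R)$ and $\chi\in C_c^\infty$ is fixed, with $0\le\chi\le1$ and $\chi=1$ on $B_1(0)$.

For $B^s_{p,q}$ and $F^s_{p,q}$ we define, respectively,
$$\|c\|=\Big(\sum_j\|2^{js}c_j\|_{L^p}^q\Big)^{1/q},\qquad\|c\|=\Big\|\Big(\sum_j(2^{js}c_j)^q\Big)^{1/q}\Big\|_{L^p}.$$
With $\vartheta=\min\{1,p,q\}$, the function $\|\cdot\|^\vartheta$ is countably subadditive.

Fix $t\le1$ with $0<t<p_*$ and $n/t-n<s$, and let $\mathcal M_tf=(\mathcal M|f|^t)^{1/t}$. By the Hardy–Littlewood and Fefferman–Stein inequalities [7], replacing each $c_j$ by $\mathcal M_tc_j$ increases $\|c\|$ at most by a constant factor. In particular $\|c^*\|\le C\|c\|$.

The next statement is the atomic decomposition theorem ([8]; [21], Theorem 1.19), with the atoms of each generation added together. No moment conditions are needed in our range of $s$.

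**Theorem 1.1.** *Let $X$ be $B^s_{p,q}$ or $F^s_{p,q}$. Every sequence $(b_j)$ in $C^N$ whose gauge satisfies $\|\beta\|<\infty$ is a decomposition of some $u\in X$, and $\|u\|_X\le C\|\beta\|$. Conversely, every $u\in X$ has a decomposition with $\|\beta\|\le C\|u\|_X$.*

For $W^{k,1}$ we use the following inequality of Adams [1].

**Theorem 1.2.** *If $a$ is an integer, $1\le a<n$, and $f\in W^{a,1}(\mathbf R^n)$, then*
$$\int_0^\infty\mathcal H^{n-a}_\infty(\{\mathcal Mf>\tau\})\,d\tau\le C\int|\nabla^af|\,dx.$$

For $a\ge n$, the space $W^{a,1}$ embeds in the bounded continuous functions.

*Negligible sets.* For $B^s_{p,q}$ and $F^s_{p,q}$, a set $Z$ is *$l$-negligible* if there is a gauge $c$ with $\|c\|<\infty$ and
$$\sum_j2^{jl}c_j(x)=\infty\quad\text{for every }x\in Z.$$
The whole of $\mathbf R^n$ is $l$-negligible if $l>s$: take $c_Q=2^{-jl}(1+|x_Q|)^{-2n/p}$, where $x_Q$ is the centre of $Q\in\mathcal D_j$. Dividing this gauge by $j+1$ gives the same conclusion for $l=s$ when $q>1$.

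For $W^{k,1}$, a set $Z$ is *$l$-negligible* if $\mathcal H^{n-k+l}(Z)=0$. When $n-k+l\le0$ this means $Z=\emptyset$.

In both cases countable unions of $l$-negligible sets are $l$-negligible, and $l$-negligible sets are $(l+1)$-negligible. We write *$l$-q.e.* for "outside an $l$-negligible set".

*Jets.* Let $\mathcal J_l$ be the algebra of real polynomials of degree at most $l$, with the truncated product. Fix a mollifier $\rho\ge0$ supported in $B_1(0)$ and put $\rho_i=2^{in}\rho(2^i\cdot)$. We define $J^lu(x)\in\mathcal J_l^m$ as the limit, when it exists, of the $l$-jets of $\rho_i*u$ at $x$.

## 2. Jets and $C^\infty$-convex sets: preliminary properties

We begin with the existence of jets.

**Lemma 2.1.** *Let $X$ be $B^s_{p,q}$ or $F^s_{p,q}$, let $(b_j)$ be a decomposition of $u$ with $\|\beta\|<\infty$, and let $0\le l\le L$. Then $J^lu(x)=\sum_jJ^lb_j(x)$ for $l$-q.e. $x$, and the series converges absolutely.*

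*Proof.* For $Q\in\mathcal D_i$ let $d_Q=|Q|^{-1}\sum_{j>i}\int_{3Q}|b_j|$. If $j>i$ and $x\in Q$, then
$$\int_{3Q}|b_j|\le2^{-jn}\Big(\sum_{Q'\in\mathcal D_j,\,Q'\subseteq3Q}\beta_{Q'}^t\Big)^{1/t}\le C2^{-jn}2^{(j-i)n/t}\mathcal M_t\beta_j(x).$$
Hence $d_i\le C\sum_{j>i}2^{(j-i)(n/t-n)}\mathcal M_t\beta_j$. Since $n/t-n<s$, we get $\|d\|\le C\|\beta\|$.

Therefore $\sum_j2^{jl}(\beta_j(x)+d_j(x))<\infty$ for $l$-q.e. $x$. At such a point, for $|\alpha|\le l$,
$$\Big|D^\alpha(\rho_i*u)(x)-\sum_{j\le i}\rho_i*D^\alpha b_j(x)\Big|\le C2^{il}d_i(x)\to0.$$
The $j$-th term of the sum is bounded by $2^{jl}\beta_j(x)$ and tends to $D^\alpha b_j(x)$. Dominated convergence gives the result. ∎

**Proposition 2.2.** *Let $0\le l\le L$ and $u\in X$. Then $J^lu$ exists $l$-q.e. If $u_i\to u$ in $X$, then $J^lu_i\to J^lu$ $l$-q.e. along a subsequence. If $\psi\in C_c^\infty$, then $J^l(\psi u)=J^l\psi\,J^lu$ $l$-q.e.*

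*Proof.* For $B^s_{p,q}$ and $F^s_{p,q}$, existence is Lemma 2.1. Along a subsequence, $u_i-u$ has a decomposition with gauge $\beta^i$ such that $\sum_i\|\beta^i\|^\vartheta<\infty$. Then $\sum_i\beta^i$ has finite norm, and Lemma 2.1 gives $\sum_i|J^l(u_i-u)|<\infty$ $l$-q.e.

For $W^{k,1}$, apply Theorem 1.2 to $D^\alpha u\in W^{k-|\alpha|,1}$. Use instead the embedding if $k-|\alpha|\ge n$, and Lebesgue's theorem if $|\alpha|=k$. By the density of smooth functions, $l$-q.e. point is a Lebesgue point of all $D^\alpha u$ with $|\alpha|\le l$. The same estimates and the Borel–Cantelli argument give the convergence of a subsequence.

The product rule follows by approximating $u$ with test functions. ∎

In Sobolev spaces the negligible sets are the familiar ones.

**Proposition 2.3.** *Let $X=F^s_{p,2}$, $1<p<\infty$, and $0\le l<s$. A set $Z$ is $l$-negligible if and only if its Bessel capacity $C_{s-l,p}(Z)$ is zero.*

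*Proof.* Multiplying gauges by $2^{jl}$ reduces the statement to $l=0$.

If $c$ is a gauge showing that $Z$ is $0$-negligible, then $g=\sum_Qc_Q\varphi_Q$ belongs to $F^s_{p,2}$. It is lower semicontinuous and infinite on $Z$, so its means over small balls diverge at the points of $Z$. By [2], Theorem 6.2.1, these means have a finite limit quasi everywhere (everywhere if $sp>n$). Hence $C_{s,p}(Z)=0$.

Conversely, a set of zero capacity lies in $\{g=\infty\}$ for the Bessel potential $g$ of some non-negative $L^p$ function ([2], Proposition 2.3.7). Since $g$ is lower semicontinuous, $\rho_i*g\to\infty$ on that set, and Lemma 2.1 applies. ∎

**Definition 2.4.** We denote by $\mathcal K$ the class of non-empty subsets of $X$ satisfying conditions (i) and (ii) of the Introduction.

**Example 2.5.** Let $X=W^{2,p}(\mathbf R^3)$, $2<p\le3$, and let $\Gamma$ be the $x_3$-axis. The functions with $u=0$ on $\Gamma$ and $\partial_1u=0$ $C_{1,p}$-quasi everywhere on $\Gamma$ form a closed ideal, hence an element of $\mathcal K$. It contains $x_2\chi$ but not $x_1\chi$, although every single point has zero $C_{1,p}$-capacity.

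We now attach a least pointwise constraint to each $K\in\mathcal K$, following [6], Proposition 5.1.

**Proposition 2.6.** *Let $K\in\mathcal K$ and let $(v_i)$ be a dense sequence in $K$. For $0\le l\le L$ put*
$$C_l(x)=\operatorname{co}\{J^lv_i(x):i\ge1\},\qquad K_l(x)=\overline{C_l(x)}.$$
*Then:*

(i) *for every $u\in K$ we have $J^lu(x)\in K_l(x)$ $l$-q.e.;*

(ii) *any other closed convex valued multifunction with property* (i) *contains $K_l(x)$ $l$-q.e.;*

(iii) *there is $v_*\in K$ such that $J^lv_*(x)\in\operatorname{ri}K_l(x)$ $l$-q.e., for all $l$.*

*Proof.* Property (i) follows from Proposition 2.2, and (ii) is immediate.

Choose $\theta_i>0$ with $\sum_i\theta_i=1$, decreasing so fast that $v_*=\sum_i\theta_iv_i$ converges in $X$. The normalized partial sums lie in $K$ and tend to $v_*$. Thus $v_*\in K$, and along a subsequence their jets converge $l$-q.e. to $J^lv_*$.

Consider a point $x$ of convergence. If an affine function $\ell$ is non-negative on $K_l(x)$, then $\ell(J^lv_*(x))\ge\theta_i\,\ell(J^lv_i(x))$ for every $i$. So if $\ell$ vanishes at $J^lv_*(x)$, it vanishes on all of $K_l(x)$. This proves (iii). ∎

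## 3. Convex combinations with variable coefficients

The aim of this section is Theorem 3.3, which glues together functions whose jets vanish at different points. No function space enters its statement.

The first lemma is a weighted version of the partition of unity of Harvey and Polking [11].

**Lemma 3.1.** *Let $\tau_Q\in[0,1]$, $Q\in\mathcal D$, vanish for all but finitely many cubes. There are non-negative functions $\psi_Q\in C_c^\infty$, supported in $3Q$, such that $\sum_Q\psi_Q\le1$, with equality wherever $\sum_Q\tau_Q\varphi_Q\ge1$, and*
$$|D^\alpha\psi_Q|\le C\tau_Q2^{j|\alpha|}\qquad(Q\in\mathcal D_j,\ |\alpha|\le N),\tag{3.1}$$
*where $C=C(n,N)$.*

*Proof.* Let $\Theta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
$$t_j=\sum_{Q\in\mathcal D_j}\tau_Q\varphi_Q,\qquad T_j=\sum_{i<j}t_i,\qquad\psi_Q=\tau_Q\varphi_Q\int_0^1\Theta'(T_j+\theta t_j)\,d\theta\quad(Q\in\mathcal D_j).$$
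Then $\sum_{Q\in\mathcal D_j}\psi_Q=\Theta(T_{j+1})-\Theta(T_j)$, and the sum over $j$ telescopes. For $1\le|\alpha|\le N$ we have $|D^\alpha t_j|+|D^\alpha T_j|\le C2^{j|\alpha|}$. The chain rule now gives (3.1). ∎

Let $c$ be a gauge and let $x$ be a point with
$$\sum_j2^{jN}c_j(x)=\infty.\tag{3.2}$$
We denote by $l(x)$ the largest integer $l\ge0$ such that $\sum_j2^{jl}c_j(x)<\infty$, and we put $l(x)=-1$ if there is none. Thus $l(x)\le N-1$. A condition on jets of order $-1$ is understood to be empty.

**Lemma 3.2.** *Assume* (3.2) *and let $l=l(x)$. Let $(b_j)$ be a sequence in $C^N$ such that $|b_j|_{Q_j(x)}\le c_j(x)$ for large $j$, and $\sum_jJ^lb_j(x)=0$. Put $a_j=|b_0+\dots+b_j|_{Q_j(x)}$. Then, with the convention $0/0=0$,*
$$\sum_j\frac{c_j(x)}{a_j+c_j(x)}=\infty.$$

*Proof.* Write $Q_j=Q_j(x)$ and $\beta_i=|b_i|_{Q_i}$. If $l=-1$, then $a_j\le\sum_{i\le j}\beta_i$.

If $l\ge0$, let $P_i$ be the Taylor polynomial of degree $l$ of $b_i$ at $x$. Since $l+1\le N$, we have
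$$|b_i-P_i|_{Q_j}\le C2^{(i-j)(l+1)}\beta_i\quad(i\le j),\qquad|P_i|_{Q_j}\le C2^{(i-j)l}\beta_i\quad(i>j).$$
The hypothesis $\sum_iP_i=0$ gives
$$b_0+\dots+b_j=\sum_{i\le j}(b_i-P_i)-\sum_{i>j}P_i.$$

Put $m_{ij}=1$ for $i\le j$. For $i>j$ put $m_{ij}=2^{j-i}$ if $l\ge0$, and $m_{ij}=0$ if $l=-1$. In both cases we have shown that
$$2^{j(l+1)}a_j\le C\sum_im_{ij}2^{i(l+1)}\beta_i.\tag{3.3}$$

Let $y_i=2^{i(l+1)}c_i(x)$ and $A_j=\sum_im_{ij}y_i$. By the definition of $l$, each $A_j$ is finite and $A_j\to\infty$. From the form of $m_{ij}$ we also have
$$y_j\le A_j,\qquad m_{ij}A_i\le A_j\quad\text{for all }i,j.$$
For large $j$ the right-hand side of (3.3) is at most $CA_j$, so the $j$-th term of our series is at least $y_j/(CA_j)$.

If the series converged, there would be $j_0$ with $\sum_{i>j_0}y_i/A_i\le1/2$. Then
$$A_j\le\sum_{i\le j_0}y_i+\sum_{i>j_0}\frac{y_i}{A_i}\,m_{ij}A_i\le\sum_{i\le j_0}y_i+\frac12A_j,$$
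which contradicts $A_j\to\infty$. ∎

**Theorem 3.3.** *Let $S\subseteq\mathbf R^n$ be compact and let $c$ be a gauge satisfying* (3.2) *on $S$. For each $x\in S$ let there be given an open neighbourhood $U_x$, an integer $j_x$, and a function $h^x$ with a decomposition $(b^x_j)$, such that*

(a) *$|b^x_j|_Q\le c_Q$ for all $j\ge j_x$ and $Q\in\mathcal D_j$;*

(b) *$\sum_jJ^{l(x)}b^x_j(x)=0$.*

*Then there are finitely many points $x_i\in S$ and non-negative functions $\psi_i\in C_c^\infty(U_{x_i})$, with $\sum_i\psi_i\le1$ and $\sum_i\psi_i=1$ on $S$, such that $w=\sum_i\psi_ih^{x_i}$ has a decomposition with gauge at most $Cc^*$. Here $C=C(n,N)$.*

*Proof. Step 1.* We choose the coefficients. Put $s^x_j=b^x_0+\dots+b^x_j$. Call $x\in S$ *admissible* for $Q\in\mathcal D_j$ if $j\ge j_x$ and $3Q\subseteq U_x$.

Suppose that $Q$ meets $S$, that it has an admissible point, and that $c_Q>0$. Let $a_Q$ be the infimum of $|s_j^x|_Q$ over the admissible points. Choose an admissible point $x(Q)$ with $|s_j^{x(Q)}|_Q\le a_Q+c_Q$, and put $\tau_Q=c_Q/(a_Q+c_Q)$. Then
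$$\tau_Q\,|s_j^{x(Q)}|_Q\le c_Q.\tag{3.4}$$
For all other cubes put $\tau_Q=0$.

Each $x\in S$ is admissible for $Q_j(x)$ when $j$ is large, so Lemma 3.2 gives $\sum_j\tau_{Q_j(x)}=\infty$. Hence the continuous functions $\sum_{j\le J}\sum_{Q\in\mathcal D_j}\tau_Q\varphi_Q$ increase to infinity on $S$ as $J\to\infty$. By compactness one of them is at least $1$ on $S$.

Reset $\tau_Q=0$ in the generations beyond this $J$, take $\psi_Q$ from Lemma 3.1, and put $w=\sum_Q\psi_Qh^{x(Q)}$. The sum runs over the finitely many cubes with $\tau_Q>0$.

*Step 2.* A decomposition of $w$ is given by $w_j=w_j'+w_j''$, where
$$w_j'=\sum_{Q\in\mathcal D_j}\psi_Q\,s_j^{x(Q)},\qquad w_j''=\sum_{i<j}\sum_{Q\in\mathcal D_i}\psi_Q\,b_j^{x(Q)}.$$
Let $Q'\in\mathcal D_j$. By (3.1) and (3.4), $|w_j'|_{Q'}\le Cc^*_{Q'}$.

By (a), every $b_j^{x(Q)}$ occurring in $w''_j$ satisfies $|b_j^{x(Q)}|_{Q'}\le c_{Q'}$. Moreover, for $|\alpha|\le N$,
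$$\sum_{i<j}\sum_{Q\in\mathcal D_i}|D^\alpha\psi_Q|\le C2^{j|\alpha|}.$$
For $\alpha=0$ this holds because $\sum_Q\psi_Q\le1$. For $\alpha\ne0$ it follows by summing (3.1) as a geometric series. The Leibniz rule gives $|w_j''|_{Q'}\le Cc_{Q'}$. ∎

## 4. Moving polytopes in Besov and Triebel–Lizorkin spaces

We now treat jet constraints in which no closure is taken, so that at each point only finitely many functions are involved.

**Theorem 4.1.** *Let $X$ be $B^s_{p,q}$ or $F^s_{p,q}$, let $(h_i)$ be a sequence in $X$, and let $\mathcal C$ be its convex hull. Assume that*
$$0\in\operatorname{co}\{J^lh_i(x):i\ge1\}\quad\text{for $l$-q.e. }x,\qquad l=0,\dots,L.\tag{4.1}$$
*Then for every compact set $S$ and every $\varepsilon>0$ there are finitely many $g_i\in\mathcal C$ and non-negative $\psi_i\in C_c^\infty$, with $\sum_i\psi_i\le1$ and $\sum_i\psi_i=1$ on $S$, such that $\|\sum_i\psi_ig_i\|_X\le\varepsilon$.*

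*Proof.* For each $i$ fix a decomposition $(b^i_j)$ of $h_i$ whose gauge $\beta^i$ has finite norm. For $l\le L$, let $Z_l$ be the $l$-negligible set where (4.1) fails or where the conclusion of Lemma 2.1 fails for some $h_i$. Put $Z_{L+1}=\mathbf R^n$. There is a gauge $\gamma$ of finite norm such that
$$\sum_j2^{jl}\gamma_j=\infty\ \text{ on }Z_l,\qquad l=0,\dots,L+1.$$

Let $\delta>0$. Since $p,q<\infty$, we can choose $j_i$ so large that the gauge $\tilde\beta^i$, obtained from $\beta^i$ by deleting the generations $j<j_i$, satisfies $\|\tilde\beta^i\|^\vartheta\le2^{-i}\delta^\vartheta$. Put
$$c=\delta\gamma+\sum_i\tilde\beta^i.$$
Then $\|c\|\le C\delta$ with $C$ independent of $\delta$. Also (3.2) holds everywhere, and $l(x)\le L$.

Let $x\in S$ and $l=l(x)$. If $l\ge0$, then $x\notin Z_l$, so there is a finite convex combination $h^x=\sum_i\lambda_ih_i$ with $J^lh^x(x)=0$. If $l=-1$, take $h^x=h_1$.

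Let $b_j^x=\sum_i\lambda_ib^i_j$, let $j_x$ be the largest $j_i$ involved, and let $U_x=\mathbf R^n$. Conditions (a) and (b) of Theorem 3.3 hold. By Theorem 1.1, the resulting function satisfies $\|w\|_X\le C\|c^*\|\le C\delta$. It remains to take $\delta$ small. ∎

## 5. Moving polytopes in $W^{k,1}$

Theorem 1.1 has no counterpart in $W^{k,1}$. We argue instead with a measure that would witness the failure of the approximation. A measure is used for a similar purpose in [6], Proposition 6.3.

For $h\in W^{k,1}$ put
$$E(h;x,r)=\sum_{i=0}^kr^{i-k}\int_{B_r(x)}|\nabla^ih|\,dy.$$
Suppose that $x$ is a Lebesgue point of all $D^\alpha h$, $|\alpha|\le l$, and that $J^lh(x)=0$. Then
$$E(h;x,r)\le Cr^{n-k+l}\sup_{r'\le r}\frac1{|B_{r'}|}\int_{B_{r'}(x)}|\nabla^lh|\,dy+C\int_{B_r(x)}|\nabla^kh|\,dy.\tag{5.1}$$
The terms with $i<l$ are estimated by summing the Poincaré inequality over the balls $B_{2^{-j}r}(x)$. Those with $l<i<k$ are estimated by the interpolation inequality for intermediate derivatives.

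**Theorem 5.1.** *The statement of Theorem 4.1 also holds for $X=W^{k,1}$.*

*Proof.* Suppose that it fails for some $S$ and $\varepsilon$.

*Step 1.* We construct a singular measure. For $Q\in\mathcal D_j$ let
$$\kappa_Q=\inf_{h\in\mathcal C}\ \sum_{i=0}^k2^{j(k-i)}\int_{3Q}|\nabla^ih|\,dy.$$
There is $\delta>0$ such that $\sum\kappa_Q\ge\delta$ for every finite cover of $S$ by cubes of $\mathcal D$. Otherwise Lemma 3.1, with $\tau_Q=1$ on a suitable cover, would give a combination of norm less than $\varepsilon$.

We use Frostman's construction ([16], Theorem 8.8). Spread the mass $\kappa_Q$ uniformly over each $Q\in\mathcal D_J$ that meets $S$. Then go through the generations $J-1,\dots,0$, scaling the measure down on each cube $Q$ whose mass exceeds $\kappa_Q$.

The resulting measure gives mass at most $\kappa_Q$ to each cube of generation at most $J$. Equality holds on a disjoint family covering $S$, so the total mass is at least $\delta$. A weak limit as $J\to\infty$ is a finite measure $\mu\ne0$ on $S$ such that, with $\Lambda=4\sqrt n$,
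$$\mu(B_r(x))\le C\,E(h;x,\Lambda r)\qquad(x\in\mathbf R^n,\ r\le1,\ h\in\mathcal C).\tag{5.2}$$

By (4.1) and (5.1) with $l=k$, at almost every $x$ some $h\in\mathcal C$ satisfies $E(h;x,r)=o(r^n)$. Hence $\mu$ is singular with respect to Lebesgue measure.

For $0\le l\le k$ consider the following assertion.

$(A_l)$ *There are a non-zero restriction $\mu'$ of $\mu$ to a Borel set, a vector valued function $H\in W^{k,1}$, and constants $C,\Lambda',r_0>0$ such that, for all $x$ and all $r\le r_0$,*
$$\mu'(B_r(x))\le C\int_{B_{\Lambda'r}(x)}\big(r^{l-k}|\nabla^lH|+|\nabla^kH|\big)\,dy.$$

Assertion $(A_0)$ follows from (5.2) and interpolation, with $H=h_1$. Assertion $(A_k)$ is impossible: dividing by $r^n$ and letting $r\to0$ would give $\mu'\le C|\nabla^kH|\,dy$. It is therefore enough to prove that $(A_l)$ implies $(A_{l+1})$ for $l<k$. Assume $(A_l)$ and put $a=k-l$.

*Step 2.* We claim that $\mu'$ vanishes on $l$-negligible sets, and that
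$$\sup_{r\le r_0}r^{a-n}\mu'(B_r(x))<\infty\quad\text{for $\mu'$-a.e. }x.\tag{5.3}$$
Both claims are trivial if $a\ge n$. Suppose then that $d=n-a\ge1$, and define
$$G(x)=\mathcal M(\nabla^lH)(x)+\sup_{r>0}r^{-d}\int_{B_r(x)}|\nabla^kH|\,dy.$$
By $(A_l)$, we have $\mu'(B_r(x))\le Cr^dG(x)$ for $r\le r_0$. Moreover,
$$\tau\,\mathcal H^d_\infty(\{G>\tau\})\to0\quad\text{as }\tau\to\infty.$$
For the first term of $G$ this follows from Theorem 1.2. For the second, split $|\nabla^kH|$ into a bounded compactly supported part and a part with small integral, and apply Vitali's covering lemma to the latter.

Let $\mathcal H^d(Z)=0$. Cover $Z\cup\{G>\tau\}$ by dyadic cubes $Q_i$ of sides $\ell_i$ with $\sum_i\ell_i^d=o(1/\tau)$. Consider the maximal dyadic cubes $P$ such that
$$\sum_{Q_i\subseteq P}\ell_i^d\ge\ell(P)^d,$$
where $\ell(P)$ is the side of $P$. They are disjoint, they cover the $Q_i$, and $\sum_P\ell(P)^d\le\sum_i\ell_i^d$.

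By maximality, the parent $\hat P$ of $P$ is contained in no $Q_i$, and
$$\sum_{Q_i\subseteq\hat P}\big(\ell_i/\ell(\hat P)\big)^n\le\sum_{Q_i\subseteq\hat P}\big(\ell_i/\ell(\hat P)\big)^d<1.$$
So the $Q_i$ do not cover $\hat P$, which therefore contains a point where $G\le\tau$. For large $\tau$ this gives $\mu'(P)\le C\tau\ell(P)^d$. Summing over $P$ and letting $\tau\to\infty$ we obtain $\mu'(Z)=0$. The choice $Z=\{G=\infty\}$ proves (5.3).

*Step 3.* By Step 2, the inclusion in (4.1) holds $\mu'$-a.e. Choose $I$ such that $0\in\operatorname{co}\{J^lh_i(x):i\le I\}$ on a set of positive $\mu'$-measure. Put
$$\tilde H=(h_1,\dots,h_I),\qquad F=\nabla^l\tilde H,\qquad\nu=|\nabla^k\tilde H|\,dy.$$
Since $\mu'$ is singular, Besicovitch's differentiation theorem gives $\nu(B_r(x))/\mu'(B_r(x))\to0$ for $\mu'$-a.e. $x$.

Choose a Borel set $Z\subseteq\operatorname{supp}\mu'$, with $\mu'(Z)>0$, on which this convergence is uniform. We also require that, at each $x\in Z$, the inclusion above and (5.3) hold, and that $x$ be a Lebesgue point of all $D^\alpha\tilde H$, $|\alpha|\le l$.

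Fix $x_0\in\mathbf R^n$ and a small $R$, and let $B^*=B_{4\Lambda R}(x_0)$. Put $f=\eta\,(F-F_0)$, where $F_0$ is the mean of $F$ on $B^*$ and $\eta\in C_c^\infty(B^*)$ is a standard cut-off function equal to $1$ on $B_{3\Lambda R}(x_0)$. The Poincaré and interpolation inequalities give
$$\int|\nabla^af|\,dy\le CR^{1-a}\int_{B^*}|\nabla^{l+1}\tilde H|\,dy+C\nu(B^*).\tag{5.4}$$

For $x\in Z\cap B_R(x_0)$ let
$$\theta(x)=\sup_{r\le2R}r^{a-n}\mu'(B_r(x))\in(0,\infty).$$
Choose $h\in\operatorname{co}\{h_1,\dots,h_I\}$ with $J^lh(x)=0$. On $B_{2\Lambda R}(x)$ we have
$$|\nabla^lh|\le|F-F(x)|\le|f|+\mathcal Mf(x).$$
Hence (5.1) and (5.2) yield, for $r\le2R$,
$$r^{a-n}\mu'(B_r(x))\le C\mathcal Mf(x)+Cr^{a-n}\nu(B_{\Lambda r}(x)).$$

If $\Lambda r\le2R$, the last term is at most $\theta(x)/2$, provided that $R$ is below a threshold independent of $x$ and $x_0$. If $\Lambda r>2R$, it is at most $CR^{a-n}\nu(B^*)$. Therefore
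$$\theta(x)\le C\mathcal Mf(x)+CR^{a-n}\nu(B^*).\tag{5.5}$$

Let $\lambda$ be the restriction of $\theta^{-1}\mu'$ to $Z\cap B_R(x_0)$. Let $B$ be a ball of radius $r\le R$. At the points of $B\cap Z\cap B_R(x_0)$ we have $\theta\ge(2r)^{a-n}\mu'(B)$, so $\lambda(B)\le(2r)^{n-a}$. In particular, the total mass of $\lambda$ is at most $(2R)^{n-a}$. It follows that
$$\int\mathcal Mf\,d\lambda\le C\int|\nabla^af|\,dy.$$
For $a<n$ this is Theorem 1.2, because $\lambda\le C\mathcal H^{n-a}_\infty$. For $a\ge n$ it follows from $\sup|f|\le CR^{a-n}\int|\nabla^af|\,dy$.

Integrating (5.5) with respect to $\lambda$ and using (5.4), we obtain
$$\mu'(Z\cap B_R(x_0))\le C\int_{B^*}\big(R^{l+1-k}|\nabla^{l+1}\tilde H|+|\nabla^k\tilde H|\big)\,dy.$$
This is $(A_{l+1})$ for the restriction of $\mu'$ to $Z$. ∎

## 6. Closed submodules and closed ideals

We now pass from moving polytopes to arbitrary sets of the class $\mathcal K$, and then deduce the main result of the paper. Here $X$ is any of the spaces of Section 1.

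**Theorem 6.1.** *Let $K\in\mathcal K$ and let $K_l$ be as in Proposition 2.6. Then*
$$K=\{u\in X:\ J^lu(x)\in K_l(x)\text{ for $l$-q.e. }x,\ \ l=0,\dots,L\}.$$

*Proof.* One inclusion is Proposition 2.6(i). Let $u$ belong to the right-hand side, and let $u_\sigma=(1-\sigma)u+\sigma v_*$, $0<\sigma<1$. By Proposition 2.6(iii) and [20], Theorems 6.1 and 6.3,
$$J^lu_\sigma(x)\in\operatorname{ri}K_l(x)\subseteq C_l(x)\qquad l\text{-q.e.}$$
So the functions $h_i=v_i-u_\sigma$ satisfy (4.1).

Apply Theorem 4.1 or Theorem 5.1 with $S=\operatorname{supp}\chi_R$. Since $K$ is convex, $u_\sigma+g_i\in K$. By $C^\infty$-convexity, $K$ then contains
$$v_1+\sum_i\chi_R\psi_i\,(u_\sigma+g_i-v_1)=v_1+\chi_R(u_\sigma-v_1)+\chi_R\sum_i\psi_ig_i.$$
Let $\varepsilon\to0$, then $R\to\infty$, and finally $\sigma\to0$. As $K$ is closed, $u\in K$. ∎

Since $X$ is separable, every closed submodule is generated by countably many functions.

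**Theorem 6.2.** *Let $M$ be the closed submodule of $X$ generated by a countable family $(g_i)$. Let $V_l(x)$ be the $\mathcal J_l$-submodule of $\mathcal J_l^m$ generated by the jets $J^lg_i(x)$. Then*
$$M=\{u\in X:\ J^lu(x)\in V_l(x)\text{ for $l$-q.e. }x,\ \ l=0,\dots,L\}.\tag{6.1}$$
*Conversely, for any choice of submodules $V_l(x)\subseteq\mathcal J_l^m$, the right-hand side of* (6.1) *is a closed submodule of $X$.*

*Proof.* The last assertion follows from Proposition 2.2. It also shows that $M$ is contained in the right-hand side of (6.1).

For the other inclusion, note that $M\in\mathcal K$. Choose a dense sequence in $M$ containing all integer multiples of the functions $x^\alpha\chi_Rg_i$, with $|\alpha|\le L$ and $R\in\mathbf N$. At each point the jets of the monomials span $\mathcal J_l$. Hence, by the product rule, $V_l(x)\subseteq C_l(x)$ $l$-q.e., and Theorem 6.1 applies. ∎

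Complex submodules are covered by identifying $\mathbf C^m$ with $\mathbf R^{2m}$ and adding the functions $\sqrt{-1}\,g_i$ to the generators.

If $m=1$ and $X$ is an algebra, its closed ideals are exactly its closed submodules, because $C_c^\infty$ is dense. This is the case for $W^{k,p}$ when $kp>n$, or when $p=1$ and $k\ge n$. It is the case for $B^s_{p,q}$ and $F^s_{p,q}$ when $s>n/p$.

**Corollary 6.3.** *For $1<p<\infty$, the closed submodules of $W^{k,p}$ are given by* (0.1). *For $p=1$ they are given by the conditions $J^lu(x)\in V_l(x)$ for $\mathcal H^{n-k+l}$-a.e. $x$, $l=0,\dots,k$, where "a.e." means "everywhere" if $n-k+l\le0$. In particular, these conditions describe all closed ideals of all Sobolev algebras $W^{k,p}(\mathbf R^n)$, $1\le p<\infty$.*

*Proof.* Apply Theorem 6.2 and Proposition 2.3. For $p>1$ the condition of order $k$ is empty, since $\mathbf R^n$ is $k$-negligible for $F^k_{p,2}$. ∎

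**Corollary 6.4.** *Let $m=1$. A countable family $(g_i)$ generates $X$ as a closed submodule if and only if the set $\{x:J^0g_i(x)=0\text{ for all }i\}$ is $0$-negligible.*

*Proof.* A jet with non-zero constant term is invertible, and $0$-negligible sets are $l$-negligible. This gives sufficiency. For necessity, apply (6.1) to $u=\chi_R$. ∎

**Remark 6.5.** Let $\Gamma$ be closed and suppose that $J^lu=0$ $l$-q.e. on $\Gamma$ for all $l\le L$. The closure of
$$\{\eta u:\ \eta\in C_c^\infty(\mathbf R^n\setminus\Gamma),\ 0\le\eta\le1\}$$
belongs to $\mathcal K$, and by Theorem 6.1 it contains $u$. This recovers the synthesis theorem of Hedberg, Wolff and Netrusov, which was not used above.

## 7. Hölder and Zygmund algebras

These algebras are not separable, and jets alone do not determine their closed ideals. We show that the ideals are nevertheless determined one point at a time. In this section $Y$ is a space of one of two kinds.

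The first is $\Lambda^\omega$. Here $\omega:(0,1]\to(0,\infty)$ satisfies, for some $\delta>0$ and some integer $N$,
$$\omega(r)r^{-\delta}\text{ is non-decreasing},\qquad\omega(r)r^{\delta-N}\text{ is non-increasing}.\tag{7.1}$$
The space consists of the bounded continuous functions for which the norm
$$\sup|u|+\sup_{x,\ 0<|y|\le1}\frac{|\Delta^N_yu(x)|}{\omega(|y|)}$$
is finite. The choice $\omega(r)=r^s$ gives $B^s_{\infty,\infty}$, and $s=1$, $N=2$ gives the Zygmund class.

This norm is equivalent to
$$\inf\{A:\ u\text{ has a decomposition with }|b_j|_Q\le A\,\omega(2^{-j})\text{ for all }j\text{ and }Q\in\mathcal D_j\}.\tag{7.2}$$
We recall the classical argument. Given such a decomposition, sum the bounds $|\Delta_y^Nb_j|\le CA\,\omega(2^{-j})\min\{1,(2^j|y|)^N\}$ using (7.1). Conversely, the operator
$$R_ju=u-(-1)^N\int\Delta^N_{2^{-j}y}u\ \rho(y)\,dy$$
is a smooth convolution at scale $2^{-j}$, and $|u-R_ju|\le C\omega(2^{-j})\|u\|$. One takes $b_0=R_0^2u$ and $b_j=(R_j+R_{j-1})(R_j-R_{j-1})u$.

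The second kind is $C^{k,\omega}$, where $\omega$ is any concave modulus of continuity. It consists of the functions with bounded derivatives up to order $k$ such that $|\nabla^ku(x)-\nabla^ku(y)|\le C\omega(|x-y|)$.

Let $I_x$ be the set of functions in $Y$ that vanish near $x$.

**Theorem 7.1.** *Let $M$ be a closed submodule of $Y$ and let $u\in Y$ have compact support. Then $u\in M$ if and only if $u\in\overline{M+I_x}$ for every $x\in\mathbf R^n$.*

*Proof.* Only the sufficiency needs proof. Fix $\varepsilon>0$.

For $\Lambda^\omega$, let $l$ be the largest integer with $\sum_j2^{jl}\omega(2^{-j})<\infty$; by (7.1), $0\le l<N$. For $C^{k,\omega}$, let $l=k$. In both cases $Y$ embeds in $C^l$. Put $V(x)=\{J^lv(x):v\in M\}$.

*Step 1.* We show that for every $x$ there are $v^x\in M$ and $h^x\in Y$ with
$$\|h^x\|\le\varepsilon,\qquad J^lh^x(x)=0,\qquad h^x=v^x-u\text{ on a neighbourhood }U_x\text{ of }x.\tag{7.3}$$
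Since $V(x)$ is finite dimensional, the hypothesis gives $J^lu(x)\in V(x)$. Take $v\in M$ and $g\in I_x$ with $\|v-u+g\|\le\varepsilon'$. The jet $J^l(v-u)(x)$ lies in $V(x)$ and has size at most $C\varepsilon'$. So it equals $J^lv'(x)$ for some $v'\in M$ with $\|v'\|\le C_x\varepsilon'$. For small $\varepsilon'$, the functions $v^x=v-v'$ and $h^x=v^x-u+g$ satisfy (7.3).

*Step 2.* Let $Y=\Lambda^\omega$. By (7.2), each $h^x$ has a decomposition whose gauge is at most $c_Q=C\varepsilon\,\omega(2^{-j})$, $Q\in\mathcal D_j$. This decomposition converges in $C^l$. For the gauge $c$ we have $l(x)=l$ at every point, and $c^*=c$.

Theorem 3.3, with $S=\operatorname{supp}u$, gives
$$w=\sum_i\psi_ih^{x_i}=\sum_i\psi_iv^{x_i}-u,\qquad\|w\|\le C\varepsilon.$$
Hence $\operatorname{dist}(u,M)\le C\varepsilon$, and so $u\in M$.

*Step 3.* Let $Y=C^{k,\omega}$. Here we adapt Whitney's induction on the dimension of $V(x)$ ([23]; [15], Chapter II). The sets $Z_d=\{x:\dim V(x)\le d\}$ are closed, and $Z_{-1}=\emptyset$.

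Suppose that $u$ vanishes near $Z_{d-1}$, and let $S=Z_d\cap\operatorname{supp}u$. Then $\dim V=d$ on $S$. Given $x\in S$, choose $e_1,\dots,e_d\in M$ whose jets form a basis of $V(x)$. Their jets also form a basis of $V(y)$ for $y\in S$ near $x$. For such $y$ we have
$$J^kh^x(y)=\sum_i\lambda_i(y)J^ke_i(y),\qquad\lambda_i(y)\to0\text{ as }y\to x.$$
Subtracting $\sum_i\lambda_i(y)e_i$ from both $h^x$ and $v^x$, we obtain (7.3) at $y$, with the bound $2\varepsilon$ and with the same neighbourhood $U_x$. By compactness, we may thus assume that (7.3) holds at every $y\in S$ with the bound $2\varepsilon$ and with $U_y=B_r(y)$, where $r$ does not depend on $y$.

Take $j$ large. Apply Lemma 3.1 with $\tau_Q=1$ for the cubes $Q\in\mathcal D_j$ whose closure contains a point $y_Q\in S$, and with $\tau_Q=0$ for the others. Then $\eta=\sum_Q\psi_Q$ equals $1$ near $S$. On $3Q$, Taylor's formula gives
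$$|D^\alpha h^{y_Q}|\le C\varepsilon\,2^{-j(k-|\alpha|)}\omega(2^{-j}),\qquad|\alpha|\le k.$$
Since $\omega(r)/r$ is non-increasing, it follows that $\|\psi_Qh^{y_Q}\|\le C\varepsilon$. The supports have bounded overlap, so
$$\Big\|\sum_Q\psi_Qv^{y_Q}-\eta u\Big\|\le C\varepsilon.$$
Thus $\operatorname{dist}(\eta u,M)\le C\varepsilon$.

The function $(1-\eta)u$ again satisfies the hypothesis of the theorem, and it vanishes near $Z_d$. Starting from $d=0$, after finitely many steps we reach $Z_d=\mathbf R^n$ and the zero function. Hence $\operatorname{dist}(u,M)\le C\varepsilon$, and $u\in M$. ∎

Let $m=1$ and let $S$ be compact, for instance a cube. We denote by $Y(S)$ the algebra of restrictions to $S$, with the quotient norm. A closed ideal of $Y(S)$ is *primary* if its elements have exactly one common zero.

**Corollary 7.2.** *Every closed ideal of $Y(S)$ is the intersection of the closed primary ideals that contain it.*

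*Proof.* Let $M\subseteq Y$ be the preimage of the ideal, and let $M_x=\overline{M+I_x}$.

If some element of $M$ does not vanish at $x$, it is invertible near $x$, and so $M_x=Y$. This is the case for every $x\notin S$. At the other points, the image of $M_x$ is a closed primary ideal containing the given one.

Let a function belong to all these primary ideals. Any compactly supported extension of it lies in every $M_x$, and therefore in $M$ by Theorem 7.1. ∎
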